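# The commutator of skew brace ideals via a square of cosets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballester-Bolinches, Esteban-Romero, Ferrara, Pérez-Calabuig and Trombetti described the commutator of two ideals of a skew brace by star products and by absorbing polynomials, solving a problem of Bonatto and Jedlička. We give a short, self-contained proof of their theorem. Its main computation is replaced by the fact that three sides of a square connect all four vertices. We also cover polynomials with constants, as in the original problem. An appendix gives short proofs of the torsion, index and Gaschütz theorems of the same paper.

## 1. The theorem

A *brace* (meaning a left skew brace) is a set $B$ with two group structures satisfying $a(b+c)=ab-a+ac$. The two groups have the same identity $0$. We use the standard fact [9] that $\lambda_a(b)=-a+ab$ defines a homomorphism $\lambda\colon(B,\cdot)\to\operatorname{Aut}(B,+)$. Thus $ab=a+\lambda_a(b)$. The *star product* is $a*b=\lambda_a(b)-b$.

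A *subbrace* is a subgroup of both groups. A *left ideal* is an additive subgroup $L$ with $\lambda_a(L)=L$ for all $a$. It satisfies

$$aL=a+L\qquad(a\in B),\tag{C}$$

and in particular it is a subbrace. An *ideal* is a left ideal that is normal in both groups. Ideals are the kernels of brace homomorphisms.

For subbraces $I,J$, let $I*J$ be the additive subgroup generated by all $i*j$ with $i\in I$, $j\in J$. Let $[I,J]_+$ and $[I,J]_\cdot$ be their commutator subgroups in the two groups. For ideals $I,J$, put

$$S=I*J+J*I+[I,J]_+,$$

$$X=[I,J]_+\cup[I,J]_\cdot\cup\{ij-(i+j): i\in I,\ j\in J\}.$$

The *commutator* $[I,J]^B$ is the ideal generated by $X$.

A *polynomial* $p(x,y)$ is an expression built from $x$, $y$ and constants of $B$ by the two group operations and their inversions. It is *absorbing* if $p(b,0)=p(0,b)=0$ for all $b\in B$.

**Theorem 1** ([1, Theorem 3.6]). *Let $I,J$ be ideals of any brace $B$.*

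1. *$S$ is the least left ideal containing $X$.*
2. *$[I,J]^B$ is the ideal generated by $S$. Hence $[I,J]^B=S$ if and only if $S$ is an ideal.*
3. *$[I,J]^B$ is the ideal generated by the values $p(i,j)$, where $i\in I$, $j\in J$ and $p$ is an absorbing polynomial. This holds whether or not constants are allowed.*

### Previous work

Bonatto and Jedlička [2] defined the commutator by absorbing polynomials with constants. Their Problem 3.4 asks whether it is generated by $S$, and whether it equals $S$. Bourn, Facchini and Pompili [3] showed that $X$ generates the Huq commutator and that this agrees with the Smith commutator.

Theorem 1 is due to [1], where polynomials are defined without constants. Numbering and comparisons here refer to the October 2023 arXiv version of [1]. The proof of (1) there quotes [2, Proposition 1.4], expands $iji^{-1}j^{-1}$ into fifteen summands, and rearranges them by a five-variable commutator identity. A second computation gives the reverse inclusion. The later papers I know, such as [6, 7, 8], use the star-product description without reproving it.

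Part (3) with constants can also be deduced from [3] and the general theory of commutators in expanded groups [4, Corollary 6.12].

### What is new

The contribution is the proof, which uses none of these results.

* Both inclusions in (1) follow from one lemma on cosets, with no expansion of commutators. The lemma holds for arbitrary subbraces. It also shows that, for ideals $I,J$, *any three* of $I*J$, $J*I$, $[I,J]_+$, $[I,J]_\cdot$ generate $S$ as a left ideal.
* Part (3), including the version with constants, is proved directly, without normal forms for polynomials or general commutator theory.

Two ideas have antecedents. Comparing $i+j$, $j+i$, $ij$ and $ji$ modulo an *ideal* appears in [5, Lemma 6.1]. Our point is that (C) makes the comparison work for *left* ideals, where there is no quotient brace. The map $\mu$ and the subbrace $R$ below are concrete forms of the cooperator and of the graph of the connector in [3].

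## 2. The proof

**Lemma 2.** *Let $I,J$ be subbraces of $B$. A left ideal $L$ that contains three of the sets $I*J$, $J*I$, $[I,J]_+$, $[I,J]_\cdot$ contains the fourth.*

*Proof.* By (C), $L$ has the same left cosets in both groups. Consider the square

$$
\begin{array}{ccc}
i+j & \overset{I*J}{\longleftrightarrow} & ij\\[4pt]
{\scriptstyle [I,J]_+}\ \Big\updownarrow & & \Big\updownarrow\ {\scriptstyle [I,J]_\cdot}\\[4pt]
j+i & \underset{J*I}{\longleftrightarrow} & ji
\end{array}
$$

The label of a side lies in $L$ if and only if, for all $i\in I$ and $j\in J$, the two ends of that side lie in the same left coset of $L$. For the vertical sides this is the definition of a commutator. For the top side it follows from

$$-(ij)+(i+j)=-\lambda_i(j)+j=i*(-j),$$

and the bottom side is symmetric. Any three sides connect all four vertices. ∎

**Proof of (1).** We first check that $S$ is a left ideal. Its three summands vanish modulo $I$ and modulo $J$, so they lie in $I\cap J$. The additive group $(I\cap J)/[I,J]_+$ is abelian, so $S$ is an additive subgroup. It is $\lambda$-invariant because, as in [2],

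$$\lambda_a(x*y)=(axa^{-1})*\lambda_a(y),\qquad \lambda_a([x,y]_+)=[\lambda_a(x),\lambda_a(y)]_+ .$$

Next, since $i*j\in J$, the element

$$ij-(i+j)=i+(i*j)-i$$

is congruent to $i*j$ modulo $[I,J]_+$. So a left ideal contains $X$ if and only if it contains $[I,J]_+$, $[I,J]_\cdot$ and $I*J$. By Lemma 2, this happens if and only if it contains $[I,J]_+$, $I*J$ and $J*I$, that is, if and only if it contains $S$. ∎

**Proof of (2).** Ideals are left ideals, so by (1) the same ideals contain $X$ and $S$. ∎

**Proof of (3).** The polynomials $[x,y]_+$, $[x,y]_\cdot$ and $xy-(x+y)$ are absorbing and constant-free, and their values on $I\times J$ generate $[I,J]^B$. It remains to show that every absorbing $p$ vanishes on $I\times J$ modulo $[I,J]^B$. Passing to the quotient, we may assume that

$$i+j=j+i=ij=ji\qquad(i\in I,\ j\in J).$$

*Without constants.* The map $\mu\colon I\times J\to B$ given by $\mu(i,j)=i+j=ij$ is a homomorphism for both operations. Hence

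$$p(i,j)=p\big(\mu(i,0),\mu(0,j)\big)=\mu\big(p(i,0),p(0,j)\big)=0.$$

This completes the proof of the theorem as stated in [1].

*With constants.* In the brace $B^4$, let $\Delta$ be the diagonal and let

$$P=\{(0,i,j,i+j): i\in I,\ j\in J\}=\{(0,i,j,ij): i\in I,\ j\in J\}.$$

In each of the two groups, $I$ and $J$ are commuting normal subgroups, so $P$ is a subgroup normalised by $\Delta$. For $d\in\Delta$ we also have $\lambda_d(P)=P$, so $dP=d+P$. Hence $R=\Delta+P=\Delta P$ is a subbrace of $B^4$.

Since $R$ contains $\Delta$, it is closed under applying $p$ coordinatewise. It therefore contains

$$p\big((0,i,0,i),(0,0,j,j)\big)=\big(0,0,0,p(i,j)\big).$$

But an element $(a,\,a+i',\,a+j',\,a+i'+j')$ of $R$ whose first three coordinates vanish is zero. So $p(i,j)=0$. ∎

## 3. The left ideal $S$ need not be an ideal

The second question of Bonatto and Jedlička is answered negatively in [1, Example 3.7], by a brace of order 16 given through a table. Here is an example of the same order in closed form. It is analogous to the examples of odd order $p^4$ in [7].

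Let $(B,+)=\mathbb Z/4\times\mathbb Z/2\times\mathbb Z/2$. Write $a\in\mathbb Z/4$ as $a_0+2a_1$ with $a_0,a_1\in\{0,1\}$, and define

$$\lambda_{(a,x,y)}(b,u,v)=\big((-1)^{a_0}b,\ u+a_1v,\ v\big),\qquad gh=g+\lambda_g(h).$$

The binary digits of $a+(-1)^{a_0}b$ are $a_0+b_0$ and $a_1+b_1$ modulo 2. Hence $\lambda_{gh}=\lambda_g\lambda_h$. Each $\lambda_g$ is an additive automorphism, so $B$ is a brace. Its star product is

$$(a,x,y)*(b,u,v)=(2ab,\ a_1v,\ 0).$$

The last coordinate is a homomorphism for both operations, so its kernel $I$ is an ideal. For $J=I$ we get $S=\{0,(2,0,0)\}$. This is not an ideal, because $(2,0,0)*(0,0,1)=(0,1,0)\notin S$.

## Appendix. The torsion, index and Gaschütz theorems

The introduction of [1] highlights three further results. We prove them independently of one another and of Theorem 1.

The *centre* $\zeta(B)$ is the ideal of all $z$ with $[z,b]_+=[z,b]_\cdot=z*b=0$ for every $b\in B$. The *upper central series* is given by $\zeta_0=0$ and $\zeta_{\alpha+1}/\zeta_\alpha=\zeta(B/\zeta_\alpha)$, with unions at limit ordinals. Its union is the *hypercentre*.

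A brace is *centrally nilpotent* if it equals $\zeta_n$ for some finite $n$. It is *locally* centrally nilpotent if all its finitely generated subbraces are centrally nilpotent. It is *abelian* if its two operations coincide and are commutative. Each factor $\zeta_{\alpha+1}/\zeta_\alpha$ is abelian.

### Torsion

Let $\pi$ be a set of primes. A brace is *$\pi$-free* if no non-zero element generates a finite subbrace whose order is a $\pi$-number.

**Theorem A** ([1, Theorem 4.16]). *If $\zeta(B)$ is $\pi$-free, then so are all the factors $\zeta_{\alpha+1}/\zeta_\alpha$ and the hypercentre.*

The argument of [1] for limit ordinals, which follows the classical one for groups, can be made to cover all ordinals. This removes the successor case and the external finiteness theorem used for it.

*Proof.* Suppose some factor is not $\pi$-free, and take the least such $\alpha$. Then $\alpha>0$, and there are $q\in\pi$ and $x\in\zeta_{\alpha+1}\setminus\zeta_\alpha$ with $qx,\,x^q\in\zeta_\alpha$. Choose $\beta<\alpha$ with $qx,\,x^q\in\zeta_{\beta+1}$.

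Since $x\notin\zeta_{\beta+1}$, some element $c$ of the form $[x,b]_+$, $[x,b]_\cdot$ or $x*b$ lies outside $\zeta_\beta$. It lies in $\zeta_\alpha$, so $c\in\zeta_{\gamma+1}\setminus\zeta_\gamma$ for some $\gamma$ with $\beta\le\gamma<\alpha$.

Work modulo $\zeta_\gamma$, where $c$, $qx$ and $x^q$ are central. Then $qc=c^q$ equals $[qx,b]_+$, $[x^q,b]_\cdot$ or $x^q*b$, respectively. In the last case this follows from $\lambda_x(b)=c+b$ and $\lambda_x(c)=c$. All three expressions vanish, so $c$ has order $q$ in $\zeta_{\gamma+1}/\zeta_\gamma$. This contradicts the choice of $\alpha$.

Finally, each non-zero element of the hypercentre has non-zero image in some factor, so the hypercentre is $\pi$-free too. ∎

### Index

**Theorem B** ([1, Theorem 4.27]). *Suppose $B$ has an ascending, possibly transfinite, series of ideals from $0$ to $B$ in which each factor is finite or locally centrally nilpotent. Then the additive and multiplicative indices of any subbrace are both infinite, or are finite and equal.*

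When both indices are assumed finite, equality is now known for all braces [10]. The proof below uses the two index formulas underlying the induction in [1]. It dispenses with serial subbraces and with the theorem on maximal subbraces used there.

*Proof.* Take indices in $\{1,2,\dots,\infty\}$. Call a brace *balanced* if the two indices of every subbrace agree. Finite braces and abelian braces are balanced.

For a subgroup $H$ of a group $G$, we have

$$|G:H|=|G/N:HN/N|\cdot|N:H\cap N|,\qquad |G:H|=\sup_k|G_k:H\cap G_k|,$$

whenever $N$ is normal in $G$ and $G$ is the directed union of subgroups $G_k$. Applied to both groups of a brace, these formulas show that balanced braces are closed under extensions and directed unions.

So centrally nilpotent braces are balanced, and hence so are locally centrally nilpotent ones. Transfinite induction along the series shows that $B$ is balanced. ∎

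### Gaschütz's theorem

An ideal $F$ is *$B$-centrally nilpotent* if the series $F_1=F$, $F_{n+1}=[F_n,F]^B$ reaches $0$. This property passes to ideals of $B$ contained in $F$. The sum of all such ideals is $\operatorname{Fit}(B)$. For finite $B$, the intersection of $\operatorname{Fit}(B)$ with all maximal left ideals is $\operatorname{Frat}(B)$.

**Theorem C** ([1, Theorem 5.12]). *If $B$ is finite and $\operatorname{Frat}(B)=0$, then $\operatorname{Fit}(B)$ is the sum (equivalently, the product) of the abelian minimal ideals of $B$.*

We split off one minimal ideal at a time, using the familiar supplement argument for groups. Unlike [1], we need neither Fitting's theorem for braces nor the fact that a maximal left ideal meets $\operatorname{Fit}(B)$ in an ideal.

*Proof.* An abelian ideal $A$ satisfies $[A,A]^B=0$, so it lies in $\operatorname{Fit}(B)$. Conversely, we show by induction on $|F|$ that every $B$-centrally nilpotent ideal $F$ is a sum of abelian minimal ideals.

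Let $F\ne0$, and choose a minimal ideal $A$ of $B$ inside the last non-zero $F_n$. Then $[A,F]^B=0$, so $A$ is abelian and centralises $F$ in both groups. Since $\operatorname{Frat}(B)=0$, some maximal left ideal $L$ does not contain $A$. Therefore $B=L+A=LA$.

In each group, the left ideal $F\cap L$ is normalised by $L$ and centralised by $A$, so it is an ideal of $B$. It is smaller than $F$, and $F=(F\cap L)+A$. Apply the induction hypothesis to $F\cap L$. ∎
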